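\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\msh}{\operatorname{\mu sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\title[Reeb chords from infinite covers]{Reeb chords from infinite covers for Legendrians in cosphere bundles}
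\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Arnol'd's chord conjecture for the cosphere bundle of a closed manifold $M$, equipped with an arbitrary contact form for the standard contact structure.

We prove the conjecture for all closed Legendrians with finite fundamental group, and so for all Legendrian spheres of dimension at least two, whenever $\pi_1(M)$ is infinite. We also prove it for Legendrians that lift to a regular cover whose deck group is not virtually cyclic and, when $M$ is negatively curved, for Legendrians whose fundamental group has convex cocompact image of infinite index. The proof wraps a sheaf for infinite time and tests it against a distant translate by a deck transformation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Reeb chord} of a Legendrian $\Lambda$ in a contact manifold is a Reeb trajectory of positive length with both ends on $\Lambda$. The chord conjecture, which goes back to Arnol'd \cite{Arn}, predicts that every closed Legendrian in a closed contact manifold has a Reeb chord for every contact form. Mohnke \cite{Moh} proved it for boundaries of subcritical Stein domains, Hutchings--Taubes \cite{HT} in dimension three, and Zhou \cite{Zho} for boundaries of Liouville domains with vanishing symplectic cohomology.

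The basic examples beyond these results are the cosphere bundles $S^*M$ of closed manifolds, and they are the subject of this paper. Two kinds of results are available for them. The first kind prescribes the Legendrian: Bro\'ci\'c--Cant--Shelukhin \cite{BCS} proved the conjecture for conormal Legendrians, whose wrapped Floer homology is the homology of a path space. The second kind exploits relations in the string topology of $M$. In this way Zhou \cite{Zho} treated aspherical Legendrians over rationally inessential manifolds, and Guo--Zhou \cite{GZ} treated $S^*T^3$. Bro\'ci\'c--Cant recently obtained the following.

\begin{thm}[\cite{BC}]
If a closed manifold $M$ admits a submersion from a product of spheres, then the chord conjecture holds for all closed Legendrians in $S^*M$.
\end{thm}

They also observe that an invertible element of symplectic cohomology forces a chord when its free homotopy class is not represented in $\Lambda$. All of these string topology arguments need a special relation to hold in the homology of the free loop space. As pointed out in \cite{BC}, such relations appear to be missing when $M$ is negatively curved.

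We use the microlocal theory of sheaves instead. A Legendrian without chords can be pushed off itself for infinite time. Applied to the doubling of Guillermou \cite{Gui}, this gives a sheaf microsupported on the Legendrian alone, which is a wrapped sheaf in the sense of Kuo \cite{Kuo}. In one step, we borrow from the work of Ganatra--Kuo--Li--Wu \cite{GKLW} on integral kernels. They show that functors which a priori only preserve limits also preserve colimits, by two means. An internal Hom is turned into a tensor product once the microsupports have been separated, and an infinite wrapping is controlled by the size of its Hamiltonian along the moving microsupport. We apply the first to show that our sheaf has non-compact support, and then test the sheaf against translates under a deck group. Our main result is:

\begin{thm}[Main theorem]\label{thm:main}
Let $M$ be a closed connected manifold of dimension at least two, and let $\Lambda\subseteq S^*M$ be a closed connected Legendrian. Assume one of the following.
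\begin{enumerate}
\item The group $\pi_1(M)$ is infinite and $\pi_1(\Lambda)$ is finite.
\item The image of $\pi_1(\Lambda)$ is finite in some infinite quotient of $\pi_1(M)$ which is not virtually cyclic.
\item The manifold $M$ has a metric of negative sectional curvature for which the image of $\pi_1(\Lambda)$ in $\pi_1(M)$ is convex cocompact, and this image has infinite index.
\item There is a fiber bundle $M\to S^1$ such that $\Lambda\to S^1$ is null-homotopic.
\end{enumerate}
Then $\Lambda$ has a Reeb chord for every contact form defining the standard contact structure.
\end{thm}

\begin{cor}\label{cor:main}
The chord conjecture holds for a closed connected Legendrian $\Lambda\subseteq S^*M$ in each of the following cases.
\begin{enumerate}
\item $\Lambda$ is a sphere of dimension at least two and $\pi_1(M)$ is infinite.
\item $b_1(M)\geq b_1(\Lambda)+2$.
\item $M$ is negatively curved and $\pi_1(\Lambda)$ is amenable, for instance $\Lambda$ is a torus.
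\item $M$ is a closed hyperbolic $3$-manifold and the image of $\pi_1(\Lambda)$ has infinite index.
\end{enumerate}
\end{cor}

The hypotheses only involve fundamental groups. Nothing is assumed about the Legendrian isotopy class or the Maslov class of $\Lambda$, and $\Lambda$ need not have a filling or an augmentation. In cases (1) and (2) of the theorem, $\pi_1(M)$ may have exponential growth and trivial center, and the higher homotopy groups of $M$ are arbitrary. On the other hand, we do not prove the chord conjecture for all Legendrians in $S^*M$. Our argument needs distant translates of a lift of $\Lambda$, so it says nothing when the image of $\pi_1(\Lambda)$ has finite index, and in particular when $\pi_1(M)$ is finite.

Section \ref{sec:sheaves} collects what we need on microlocal sheaves, and Section \ref{sec:isotopy} studies wrapping for infinite time. Section \ref{sec:chordless} proves a criterion for the existence of chords in terms of a covering space, Theorem \ref{thm:criterion}. In Section \ref{sec:covers} we examine the geometry of the relevant covers and deduce the results above.

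\section{Microlocal sheaves}\label{sec:sheaves}

\subsection{Microsupports}
Let $\kk$ be either $\mathbb F_2$ or the graded field $\mathbb F_2[u^{\pm1}]$ with $\deg u=1$. For a manifold $Y$, we write $\Shv(Y)$ for the stable $\infty$-category of sheaves of $\kk$-modules. We use the microlocal theory of \cite{KS} in this unbounded setting, as in \cite{RS,NS,Kuo}. The microsupport of $F$ is $\ms(F)\subseteq T^*Y$, its image in the cosphere bundle is $\ms^\infty(F)\subseteq S^*Y$, and a minus sign denotes the antipodal map. We write $\sHom$ for the internal Hom and $D'F=\sHom(F,\kk_Y)$.

A \emph{local system} is a locally constant object of $\Shv(Y)$, of arbitrary rank. These are exactly the sheaves with empty $\ms^\infty$. The \emph{front} of a subset of $S^*Y$ is its projection to $Y$. Thus $F$ is locally constant away from the front of $\ms^\infty(F)$.

\begin{defn}
A sheaf $F$ is \emph{acyclic} if $\Hom(F,E)=0$ for every local system $E$.
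\end{defn}

The direct image of a local system along a covering map is a local system. Hence the pullback of an acyclic sheaf to a cover is acyclic.

We use the following estimates. On $Y\times\R$, the coordinate on $\R$ is $s$, its dual coordinate is $\sigma$, and $\pr$ is the projection to $Y$.

\begin{prop}\label{prop:estimates}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Proposition 5.4.14]{KS}} If $\ms^\infty(F)\cap-\ms^\infty(G)=\varnothing$, then $\ms(F\otimes G)\subseteq\ms(F)+\ms(G)$. If $\ms^\infty(F)\cap\ms^\infty(G)=\varnothing$, then $\ms(\sHom(F,G))\subseteq\ms(G)-\ms(F)$.
\item \textup{\cite[Theorem 1.16]{GS}} Let $\bG\in\Shv(Y\times\R)$. Every $p\in\ms(\pr_!\bG)$ is the limit of a sequence $p_j\in T^*Y$ such that $(p_j;s_j,\sigma_j)\in\ms(\bG)$ for some $s_j$ and some $\sigma_j\to0$.
\item \textup{\cite[Proposition 6.5.2 and Theorem 6.5.4]{KS}} If $\ms(\bG)\subseteq\{\sigma=0\}$ in a neighborhood of a line $\{(p;s,0)\mid s\in\R\}$, then this line is contained in $\ms(\bG)$ or disjoint from it.
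\end{enumerate}
\end{prop}

\subsection{Constructible sheaves}
Let $Y$ be a connected real analytic manifold.

\begin{prop}[{\cite[Propositions 3.4.3 and 5.4.14]{KS}}]\label{prop:hom-tensor}
Let $F$ be constructible with perfect stalks. Then $D'D'F\cong F$. If $\ms^\infty(F)\cap\ms^\infty(G)=\varnothing$, then the natural morphism $D'F\otimes G\to\sHom(F,G)$ is an isomorphism.
\end{prop}

\begin{lem}[{\cite[Section 4]{GPS}}]\label{lem:perfect}
Let $\Lambda\subseteq S^*Y$ be a compact analytic Legendrian, and suppose that $\ms^\infty(F)\subseteq\Lambda$. Then $F$ is constructible. If its microstalks along $\Lambda$ and one of its stalks are perfect, then all of its stalks are perfect.
\end{lem}

The second statement holds because the corepresentatives of any two stalk functors become isomorphic modulo the thick subcategory generated by the corepresentatives of the microstalks.

\subsection{Doubling}
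For a smooth Legendrian $\Lambda$, the stack of microsheaves $\msh_\Lambda$ is a twisted form of the stack of local systems on $\Lambda$. Over $\mathbb F_2$ the twisting is the Maslov class in $H^1(\Lambda;\Z)$, which acts by degree shifts \cite{Gui,NS}. It becomes trivial over $\mathbb F_2[u^{\pm1}]$, where $\kk[1]\cong\kk$. From now on we take $\kk=\mathbb F_2$ if the Maslov class vanishes, and $\kk=\mathbb F_2[u^{\pm1}]$ otherwise. In either case there is a global microsheaf of rank one on $\Lambda$.

\begin{thm}[Doubling, \cite{Gui,NS}, {\cite[Section 4]{KL}}]\label{thm:doubling}
Let $\Lambda\subseteq S^*Y$ be a compact analytic Legendrian and let $\varphi_t$ be a Reeb flow. For small $\epsilon>0$ there is a compactly supported acyclic sheaf $G\in\Shv(Y)$ with $\ms^\infty(G)\subseteq\Lambda\cup\varphi_\epsilon(\Lambda)$, whose microstalks along $\Lambda$ have rank one.
\end{thm}

Here $G$ is the double of a rank one microsheaf. It is acyclic because, by the adjunction between doubling and microlocalization \cite{KL}, the complex $\Hom(G,E)$ only depends on the microlocalization of $E$ along $\Lambda$, which is zero for a local system.

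\section{Isotopy techniques for infinite wrapping}\label{sec:isotopy}

Let $M$ be a closed Riemannian manifold. We give every cover $Y\to M$ the pulled back metric, and we identify contact Hamiltonians on $S^*M$ with homogeneous Hamiltonians on $T^*M\setminus 0_M$. Fix a contact form, with the sign chosen so that its Reeb flow $\varphi_t$ is generated by a positive homogeneous Hamiltonian $h$. Then $h(x,\xi)\geq c|\xi|$ for some $c>0$, and the flow lifts to every cover.

\subsection{Sheaf quantization}

\begin{thm}[{\cite[Theorem 3.7 and Proposition 4.8]{GKS}, \cite[Section 3]{Kuo}}]\label{thm:gks}
Let $k_s\geq0$, $s\in\R$, be a smooth family of contact Hamiltonians on $S^*M$, with flow $\psi_s$, and let $Y\to M$ be a cover. Convolution with a sheaf kernel sends $G\in\Shv(Y)$ to a sheaf $\bG\in\Shv(Y\times\R)$ whose slices $G_s$ have the following properties.
\begin{enumerate}
\item We have $G_0=G$, and $G\mapsto G_s$ is an equivalence of categories.
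\item The non-zero covectors in $\ms(\bG)$ are $(\psi_s(p);s,-k_s(\psi_s(p)))$, where $p\in\ms(G)$ is non-zero. In particular $\ms^\infty(G_s)=\psi_s(\ms^\infty(G))$.
\item For each $S>0$ there is $\kappa>0$ such that, for $0\leq s\leq S$, the kernel is supported within distance $\kappa$ of the diagonal and $\psi_s$ moves base points by at most $\kappa$.
\end{enumerate}
\end{thm}

Any sheaf $\bG$ with $\ms(\bG)\subseteq\{\sigma\leq0\}$ has natural \emph{continuation morphisms} $G_s\to G_{s'}$ for $s\leq s'$. They assemble into a morphism $\pr^*G_0\to\bG$ over $\{s\geq0\}$, and they are isomorphisms over any open set above which $\sigma$ vanishes on $\ms(\bG)$ during $[s,s']$. Moreover, for any $a\in\R$,
\begin{equation}\label{eq:colim}
\colim_{s\to\infty}G_s\cong\pr_!(\bG\otimes\kk_{\{s>a\}})[1].
\end{equation}
We refer to \cite[Section 3]{Kuo} for these facts and for the next one.

\begin{prop}[{\cite[Proposition 3.18]{Kuo}}]\label{prop:perturb}
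In Theorem \ref{thm:gks}, suppose that $F$ has compact support and that $\ms^\infty(F)\cap\ms^\infty(G_s)=\varnothing$ for all $s>0$. Then $\Hom(F,G)\to\Hom(F,G_s)$ is an isomorphism for all $s>0$.
\end{prop}

\subsection{Wrapping away from a stop}
In \cite{GKLW}, a wrapping with bounded energy converges to a Legendrian, which then carries the limit sheaf. We need the opposite situation, where the Hamiltonian stays bounded below along the moving microsupport. That part of the microsupport then disappears in the limit.

\begin{lem}\label{lem:wrap}
Let $Z,\Psi\subseteq S^*M$ be closed subsets with $\varphi_t(\Psi)\cap Z=\varnothing$ for all $t\geq0$. Let $Y\to M$ be a cover, and use the same letters for the preimages in $S^*Y$. If $\ms^\infty(G)\subseteq Z\cup\Psi$, there is a direct system $(G_s)_{s\geq0}$ with $G_0=G$ and colimit $G_\infty$ such that:
\begin{enumerate}
\item $\ms^\infty(G_s)\subseteq(\ms^\infty(G)\cap Z)\cup\varphi_{\rho(s)}(\ms^\infty(G)\cap\Psi)$, where $\rho(s)>0$ for $s>0$, and $\supp(G_s)$ lies within bounded distance of $\supp(G)$;
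\item $\ms^\infty(G_\infty)\subseteq\ms^\infty(G)\cap Z$;
\item the cone $C$ of $G\to G_\infty$ has $\ms^\infty(C)\subseteq\Psi$;
\item $\Hom(G_\infty,H)\to\Hom(G,H)$ is an isomorphism whenever $\ms^\infty(H)\subseteq Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth non-decreasing function $\beta\colon\R\to[0,1]$ which vanishes exactly on $\{s\leq0\}$ and equals $1$ on $\{s\geq1\}$, and put $\rho(s)=\int_0^s\beta$. The subsets $Z\times\R$ and $\{(\varphi_{\rho(s)}(p),s)\mid p\in\Psi,\ s\in\R\}$ of $S^*M\times\R$ are closed and disjoint. Choose a smooth function $\chi\geq0$ equal to $0$ near the first and to $1$ near the second, and apply Theorem \ref{thm:gks} to $k_s=\beta(s)\chi_sh$. This gives (1). The non-zero covectors in $\ms(\bG)$ are of two kinds:
\begin{align*}
\text{fixed:}\quad&(p;s,0),&&p\in\ms(G)\text{ over }Z,\\
\text{moving:}\quad&(\varphi_{\rho(s)}(p);s,-\beta(s)h(p)),&&p\in\ms(G)\text{ over }\Psi.
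\end{align*}

For (2), use \eqref{eq:colim} with $a=1$. Tensoring with $\kk_{\{s>1\}}$ removes the covectors with $s<1$ and adds non-positive multiples of $ds$ at $s=1$. The resulting moving covectors $(q;s,\sigma)$ therefore satisfy $\sigma\leq-h(q)\leq-c|q|$. If $\sigma_j\to0$ along a sequence of them, then $|q_j|\to0$. By Proposition \ref{prop:estimates}(2), only the fixed covectors contribute to $\ms^\infty(G_\infty)$.

For (3), let $\bC$ be the cone of $\pr^*G\to\bG$. It vanishes on $\{s\leq0\}$, and $C\cong\pr_!\bC[1]$. A non-zero covector in $\ms(\bC)$ is fixed, or moving, or of the form $(p;s,0)$ with $p$ over $\Psi$. Near a line of fixed covectors we have $\ms(\bC)\subseteq\{\sigma=0\}$, and the part of the line with $s<0$ misses $\ms(\bC)$. By Proposition \ref{prop:estimates}(3), no fixed covector belongs to $\ms(\bC)$. Now take a sequence of moving covectors $(q_j;s_j,\sigma_j)$ with $q_j\to q\neq0$ and $\sigma_j\to0$. Then $\beta(s_j)\to0$, so $\rho(s_j)\to0$ and $q$ lies over $\Psi$. Proposition \ref{prop:estimates}(2) gives (3).

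For (4), the Hamiltonian vanishes near $\ms^\infty(H)$, so the continuation morphism $H\to H_s$ is an isomorphism. By naturality, $\Hom(G_s,H)\to\Hom(G,H)$ is inverse to the composite $\Hom(G,H)\cong\Hom(G_s,H_s)\cong\Hom(G_s,H)$. Now pass to the limit over $s$.
\end{proof}

The case $Z=\varnothing$, $\Psi=S^*M$ applies to every sheaf, and we call it the \emph{full wrapping}. Here $G_\infty$ is a local system. By (4), it vanishes if $G$ is acyclic, and the fiber of $G\to G_\infty$ is always acyclic. Since stalks commute with colimits, acyclicity can be seen on a bounded region, one germ at a time.

\begin{lem}\label{lem:local}
Let $G\in\Shv(Y)$ be acyclic, let $x\in Y$, and let $v\in H^*(G_x)$. There is $r>0$ such that every morphism from $G|_U$ to a local system on the open ball $U=B(x,r)$ sends $v$ to zero.
\end{lem}

\begin{proof}
The full wrapping of $G$ is zero, so $v$ maps to zero in $H^*((G_S)_x)$ for some $S$. Take $r>\kappa$, with $\kappa$ as in Theorem \ref{thm:gks}(3). Then the continuation morphism $G_x\to(G_S)_x$ depends only on $G|_U$, and it is functorial in $G|_U$. For a local system $E$ on $U$, extended by zero, the microsupport at infinity stays away from $x$ up to time $S$. So $E_x\to(E_S)_x$ is an isomorphism. Given $f\colon G|_U\to E$, the class $f(v)$ maps to zero under this isomorphism, and hence is zero.
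\end{proof}

\section{Wrapped sheaves of Legendrians without chords}\label{sec:chordless}

Let $\Lambda\subseteq S^*M$ be a closed connected Legendrian. After a contact isotopy, which we also apply to the contact form, we may assume that $M$ and $\Lambda$ are real analytic \cite[Section 6.7]{CE}.

Let $X\to M$ be a connected regular cover with deck group $Q$. Choose a component $\Phi\subseteq S^*X$ of the preimage of $\Lambda$. Its stabilizer $K\subseteq Q$ is the image of $\pi_1(\Lambda)$, and we assume that \emph{$K$ has infinite index}. Thus $Y=X/K$ is a connected non-compact manifold, and $\Lambda_Y=\Phi/K\subseteq S^*Y$ is a copy of $\Lambda$. Fix an open set $B\subseteq X$ which contains the front of $\Phi$ and lies within bounded distance of it.

Until the statement of Theorem \ref{thm:criterion}, we also assume that \emph{$\Lambda$ has no Reeb chord}.

\begin{construction}\label{con:F}
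Let $G\in\Shv(Y)$ be the double of $\Lambda_Y$ from Theorem \ref{thm:doubling}. Since there are no chords, Lemma \ref{lem:wrap} applies with $Z=\Lambda$ and $\Psi=\varphi_\epsilon(\Lambda)$. Set
\[F=G_\infty=\colim_s G_s.\]
By parts (2), (3) and (4) of that lemma, $\ms^\infty(F)\subseteq\Lambda_Y$, the microstalks of $F$ along $\Lambda_Y$ have rank one, and $F$ is acyclic. In particular $F\neq0$. We use the same letters $F$ and $G_s$ for the pullbacks to $X$.

The Hamiltonian $h(x,-\xi)$ generates the conjugate of $\varphi_{-t}$ by the antipodal map. For this flow $-\Lambda$ has no chords. The same construction therefore gives an acyclic sheaf $F^a$ on $X$ with $\ms^\infty(F^a)\subseteq-\Phi$.
\end{construction}

\subsection{Commuting Hom with the wrapping colimit}

\begin{prop}\label{prop:noncompact}
The support of $F$ in $Y$ is not compact. The same holds for $F^a$.
\end{prop}

\begin{proof}
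Suppose that it is compact. As $Y$ is not compact, some stalk of $F$ vanishes. By Lemma \ref{lem:perfect}, $F$ is constructible with perfect stalks.

Let $(F_s)$ be the full wrapping of $F$. For $s>0$ we have $\ms^\infty(F_s)\subseteq\varphi_{\rho(s)}(\Lambda_Y)$, which is disjoint from $\ms^\infty(F)$. Propositions \ref{prop:perturb} and \ref{prop:hom-tensor} give
\[\Hom(F,F)\cong\Hom(F,F_s)\cong\Gamma_c(Y;D'F\otimes F_s),\]
compatibly with the continuation morphisms. As in \cite[Section 5.1]{GKLW}, the point of the last expression is that it preserves colimits. Since $F$ is acyclic, $\colim_sF_s=0$. Hence $\Hom(F,F)=0$, which contradicts $F\neq0$. The argument for $F^a$ is identical.
\end{proof}

\subsection{Testing against a distant translate}

\begin{defn}
Let $x,x'\in X\setminus B$. We say that $x$ \emph{faces} $x'$ if for every $R>0$ there is $g\in Q$ such that $\dist(B,gB)>R$ and such that $x$ and $gx'$ are joined by a path in $X\setminus(B\cup gB)$.
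\end{defn}

The following is the main step.

\begin{prop}\label{prop:key}
Let $F'\in\Shv(X)$ be any acyclic sheaf with $\ms^\infty(F')\subseteq-\Phi$. If $x$ faces $x'$, then $F_x=0$ or $F'_{x'}=0$.
\end{prop}

\begin{proof}
Suppose that both stalks are non-zero. We first make choices that do not depend on a deck transformation. Since $F=\colim_sG_s$, there are $b>0$ and $w\in H^*((G_b)_x)$ whose image $\bar w\in H^*(F_x)$ is non-zero. The support of $G_b$ lies within bounded distance of $B$, and
\[\ms^\infty(G_b)\subseteq\Phi\cup\varphi_t(\Phi),\qquad t=\epsilon+\rho(b)>0.\]
Choose also a non-zero class $v\in H^*(F'_{x'})$, and let $r$ be the radius given for it by Lemma \ref{lem:local}.

Now choose $g\in Q$, together with a path $\gamma$ from $x$ to $gx'$ in $X\setminus(B\cup gB)$. We take $\dist(B,gB)$ so large that the closure of $gB$ misses the closure of $B$ and $\supp(G_b)$, and that the ball $U=B(gx',r)$ misses $B$. Put $A=g_*F'$, so that $\ms^\infty(A)\subseteq-g\Phi$.

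\smallskip
\emph{Step 1: a morphism out of a twisted double.}
Near each point of $X$, at least one of the sheaves $A$ and $F$ is locally constant. By Proposition \ref{prop:estimates}(1),
\[\ms^\infty(\sHom(A,F))\subseteq\Phi\cup g\Phi,\]
and this set lies over $\Lambda$. The sheaf $D'A$ is locally constant near $\supp(G_b)$. Hence $P=G_b\otimes D'A$ satisfies $\ms^\infty(P)\subseteq\Phi\cup\varphi_t(\Phi)$. Consider the natural morphism
\[e\colon P=G_b\otimes D'A\longrightarrow F\otimes D'A\longrightarrow\sHom(A,F).\]

\smallskip
\emph{Step 2: wrapping.}
Apply Lemma \ref{lem:wrap} to $P$ on $X$, with $Z=\Lambda$ and $\Psi=\varphi_t(\Lambda)$. By part (4), $e$ factors through $P_\infty$. By part (2), $\ms^\infty(P_\infty)\subseteq\Phi$; in particular $P_\infty$ has no microsupport on $g\Phi$. By adjunction we get morphisms
\[A\xrightarrow{\ f\ }\sHom(P_\infty,F)\longrightarrow\sHom(P,F)\]
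whose composite is adjoint to $e$. The sheaf $E=\sHom(P_\infty,F)$ is locally constant away from the front of $\Phi$, because $P_\infty$ and $F$ are.

\smallskip
\emph{Step 3: comparing the two ends of $\gamma$.}
The restriction $E|_U$ is a local system. By the choice of $r$, the morphism $f$ sends $gv\in H^*(A_{gx'})$ to zero. Both $A$ and $E$ are locally constant near $\gamma$. Parallel transport of $gv$ along $\gamma$ therefore gives a non-zero class $v_1\in H^*(A_x)$ with $f(v_1)=0$.

Near $x$ the sheaves $A$ and $F$ are locally constant, so $(D'A)_x$ is the linear dual of $A_x$. As $\kk$ is a graded field, there is a class $\phi$ in this dual with $\phi(v_1)=1$. Evaluate the image of $v_1$ in $H^*(\sHom(P,F)_x)$ on $w\otimes\phi\in H^*(P_x)$. The definition of $e$ shows that the result is $\phi(v_1)\bar w=\bar w\neq0$. This contradicts $f(v_1)=0$.
\end{proof}

We now drop the assumption that there are no chords.

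\begin{thm}\label{thm:criterion}
Suppose that $K$ has infinite index in $Q$. Suppose that there is a subset $W\subseteq X\setminus B$ such that $X\setminus W$ lies within bounded distance of $B$, and such that $x$ faces $x'$ for all $x,x'\in W$. Then $\Lambda$ has a Reeb chord for every contact form.
\end{thm}

\begin{proof}
Assume that there is no chord. By Proposition \ref{prop:noncompact}, the sheaves $F$ and $F^a$ have non-zero stalks arbitrarily far from the front of $\Phi$. So $F_x\neq0$ and $F^a_{x'}\neq0$ for some $x,x'\in W$. This contradicts Proposition \ref{prop:key}.
\end{proof}

\section{Distant translates in covering spaces}\label{sec:covers}

We keep the notation of Section \ref{sec:chordless}. We will use a classical property of non-elementary convergence groups \cite{Bow,Tuk}: the pairs $(g^+,g^-)$ of attracting and repelling fixed points of loxodromic elements are dense in the square of the limit set. It applies to a finitely generated group with infinitely many ends acting on its space of ends. It also applies to the fundamental group of a closed negatively curved manifold acting on the sphere at infinity. In both cases the limit set is the whole space.

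\subsection{Compact lifts}
Suppose that $K$ is finite and $Q$ is infinite. Then $\Phi$ is compact, and we take $B$ to be connected and relatively compact, with smooth boundary. The manifold with boundary $X\setminus B$ has finitely many components. The ends of $X$ are those of the finitely generated group $Q$. So $X$ has one, two or infinitely many ends, and it has two exactly when $Q$ is virtually cyclic.

\begin{lem}\label{lem:ends}
Let $c,c'$ be unbounded components of $X\setminus B$. If $Q$ is virtually cyclic, assume that $c\neq c'$. Then every $x\in c$ faces every $x'\in c'$.
\end{lem}

\begin{proof}
There is a sequence $g_j\in Q$ leaving every finite set such that $g_j\overline B\subseteq c$ and $g_j^{-1}\overline B\subseteq c'$ for large $j$. Indeed, if $X$ has one end, any sequence leaving every finite set works. Otherwise we take $g_j=g^j$, for an element $g$ whose attracting end lies in $c$ and whose repelling end lies in $c'$. For two ends, $g$ is a suitable element of infinite order. For infinitely many ends, $g$ exists by the density recalled above.

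We have $\dist(B,g_jB)\to\infty$. The point $g_j^{-1}x$ stays within bounded distance of $g_j^{-1}B$, so $x\in g_jc'$ for large $j$. Follow a path in $c$ from $x$ to $g_jB$, and stop when it first meets $g_j\overline B$, at a point $g_jy$. This path avoids $B\cup g_jB$. It therefore stays in $g_jc'$, and so $y\in\partial B\cap c'$.

Fix a compact path-connected set $D\subseteq c'$ containing $x'$ and $\partial B\cap c'$. For large $j$ the set $g_jD$ avoids $B\cup g_jB$. We can thus continue the path inside $g_jD$ from $g_jy$ to $g_jx'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $Q$ be the given quotient of $\pi_1(M)$, and let $X$ be the corresponding cover. By Lemma \ref{lem:ends}, Theorem \ref{thm:criterion} applies with $W$ the union of the unbounded components of $X\setminus B$.
\end{proof}

\subsection{Negative curvature}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
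Let $X$ be the universal cover, with the negatively curved metric, and let $\overline X$ be its visual compactification. By hypothesis, $K$ acts cocompactly on a non-empty closed convex set $C\subseteq X$. Let $B$ be an open metric neighborhood of $C$ large enough to contain the front of $\Phi$. Its closure in $\overline X$ is $\overline B\cup\partial_\infty C$. By Theorem \ref{thm:criterion}, it suffices to show that any $x\in X\setminus B$ faces any $x'\in X\setminus B$.

Consider the geodesic from the nearest point of $C$ to $x$, and extend it beyond $x$. The extension avoids $B$ and ends at a point of $\partial_\infty X\setminus\partial_\infty C$. This point has an open neighborhood $O\subseteq\overline X$ that misses the closure of $B$, with $O\cap X$ connected. Thus $O\cap X$ lies in the path component of $x$ in $X\setminus B$. Choose $O'$ in the same way for $x'$.

By density, there is $g\in\pi_1(M)$ with $g^+\in O$ and $g^-\in O'$. Let $\ell$ be its axis. Join $x$, by a path $\gamma$ in $X\setminus B$, to a point $a\in\ell$ such that the ray $[a,g^+)$ misses $B$. Join $x'$, by a path $\gamma'$ in $X\setminus B$, to a point $a'\in\ell$ such that the ray $(g^-,a']$ misses $B$.

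The closure of $B$ contains neither $g^+$ nor $g^-$, so the nearest point projection of $B$ to $\ell$ is bounded. This projection is $1$-Lipschitz and commutes with $g$. Hence $\dist(B,g^jB)\to\infty$. For large $j$, follow $\gamma$, then the segment $[a,g^ja']$ of $\ell$, and then $g^j\gamma'$ backwards. The segment lies in both $[a,g^+)$ and $g^j(g^-,a']$, so it avoids $B\cup g^jB$. The other two pieces stay within bounded distance of $B$ and of $g^jB$ respectively, so they also avoid $B\cup g^jB$ for large $j$. Thus $x$ faces $x'$.
\end{proof}

\subsection{Covers with two ends}
Suppose that $K$ is finite and that $Q$ is infinite and virtually cyclic. Choose $B$ as in Lemma \ref{lem:ends}, so that $X\setminus B$ has two unbounded components $c_+$ and $c_-$. That lemma no longer lets a component face itself, and we need one more argument.

\begin{lem}\label{lem:two-ends}
Assume that $\Lambda$ has no chord. After possibly exchanging $c_+$ and $c_-$, the restriction $V=F|_{c_+}$ is a non-zero local system with perfect stalks, and
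\[\colim_N\Gamma(N;V\otimes E)=0\]
for every local system $E$ on $X$ with perfect stalks. Here $N$ ranges over the neighborhoods of the end contained in $c_+$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:noncompact}, we may assume that $F$ is non-zero on $c_+$. Proposition \ref{prop:key} and Lemma \ref{lem:ends} then show:
\begin{equation}\label{eq:vanish}
\text{every acyclic sheaf $F'$ with $\ms^\infty(F')\subseteq-\Phi$ vanishes on $c_-$.}
\end{equation}
In particular $F^a$ vanishes on $c_-$, so it is non-zero on $c_+$ by Proposition \ref{prop:noncompact}. Since $c_-$ faces $c_+$, Proposition \ref{prop:key} shows that $F$ vanishes on $c_-$. By Lemma \ref{lem:perfect}, $F$ is constructible with perfect stalks.

The sheaf $D'F$ has microsupport at infinity in $-\Phi$ and vanishes on $c_-$. Let $L$ be its full wrapping. The fiber of $D'F\to L$ is acyclic, so it vanishes on $c_-$ by \eqref{eq:vanish}. Hence the local system $L$ vanishes on $c_-$, and so on all of $X$. Thus $D'F$ is acyclic. For $E$ as in the statement, Proposition \ref{prop:hom-tensor} and Verdier duality give
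\[\Gamma(X;F\otimes E)\cong\Hom(D'F,E)=0,\qquad
\Gamma_c(X;F\otimes E)^\vee\cong\Hom(F,D'E\otimes\omega_X)=0,\]
where $\omega_X$ is the dualizing sheaf. The cone of $\Gamma_c(X;F\otimes E)\to\Gamma(X;F\otimes E)$ is the colimit of $\Gamma(X\setminus D;F\otimes E)$ over compact sets $D$. As $F$ vanishes on $c_-$, this is the colimit in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
If $\pi_1(M)$ is not virtually cyclic, this follows from case (2). Otherwise let $X$ be the universal cover, and assume that there is no chord. Since $H^1(\Lambda;\Z)=0$, we have $\kk=\mathbb F_2$. The local system $V$ of Lemma \ref{lem:two-ends} is therefore bounded. Let $\mathcal H^j(V)$ be its lowest non-zero cohomology sheaf.

Two-ended groups are simply connected at each end \cite{Geo}. That is, there is a connected neighborhood $N_0\subseteq c_+$ of the end such that $\pi_1(N_0)\to\pi_1(c_+)$ is trivial. So $\mathcal H^j(V)$ is constant on $N_0$. For connected $N\subseteq N_0$, the groups $H^j(N;V)=\Gamma(N;\mathcal H^j(V))$ are non-zero, and the restriction maps between them are isomorphisms. This contradicts Lemma \ref{lem:two-ends} with $E=\kk_X$.
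\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
We may assume that the fiber $M_0$ is connected. Take $X=M_0\times\R$, so that $Q=\Z$ and $K$ is trivial, and take $B=M_0\times(-T,T)$ with $T$ large. Assume that there is no chord. The inclusion $c_+\to X$ is a homotopy equivalence, so $D'V$ extends to a local system $E$ on $X$. For this choice, the colimit in Lemma \ref{lem:two-ends} is $\Hom(V,V)$. It is non-zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Case (1) is contained in Theorem \ref{thm:main}(1).

In case (2), the kernel of $H^1(M;\Z)\to H^1(\Lambda;\Z)$ has rank at least two. This gives a surjection $\pi_1(M)\to\Z^2$ that kills $\pi_1(\Lambda)$, and Theorem \ref{thm:main}(2) applies.

In case (3), $\pi_1(M)$ is a torsion-free non-elementary hyperbolic group. An amenable subgroup is trivial or infinite cyclic. It has infinite index and acts cocompactly on a point or on an axis, so Theorem \ref{thm:main}(3) applies.

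In case (4), the tameness theorem \cite{Agol,CG} and the covering theorem \cite{Can} show that the image of $\pi_1(\Lambda)$ is either convex cocompact, or commensurable with the fiber group of a finite cover $M'\to M$ that fibers over the circle. In the first situation we use Theorem \ref{thm:main}(3). In the second, let $\Lambda'\subseteq S^*M'$ be the corresponding component of the preimage of $\Lambda$. Its fundamental group has finite, hence trivial, image in $\pi_1(S^1)$. By Theorem \ref{thm:main}(4), $\Lambda'$ has a chord for the lifted contact form, and this projects to a chord of $\Lambda$.
\end{proof}

\begin{thebibliography}{GKLW}

\bibitem[Ago]{Agol} I.~Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem[Arn]{Arn} V.~I.~Arnol'd, \emph{First steps in symplectic topology}, Russian Math. Surveys \textbf{41} (1986).

\bibitem[Bow]{Bow} B.~H.~Bowditch, \emph{Convergence groups and configuration spaces}, Geometric group theory down under, de Gruyter, 1999.

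\bibitem[BC]{BC} F.~Bro\'ci\'c and D.~Cant, \emph{Lengths of Reeb chords and Viterbo restriction}, arXiv:2606.16270.

\bibitem[BCS]{BCS} F.~Bro\'ci\'c, D.~Cant and E.~Shelukhin, \emph{The chord conjecture for conormal bundles}, Math. Ann. (2025).

\bibitem[CG]{CG} D.~Calegari and D.~Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem[Can]{Can} R.~D.~Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology \textbf{35} (1996).

\bibitem[CE]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc., 2012.

\bibitem[GKLW]{GKLW} S.~Ganatra, C.~Kuo, W.~Li and H.~Wu, \emph{Functors from Lagrangian correspondences for wrapped sheaf categories}, arXiv:2611.07466.

\bibitem[GPS]{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. \textbf{199} (2024).

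\bibitem[Geo]{Geo} R.~Geoghegan, \emph{Topological methods in group theory}, Springer, 2008.

\bibitem[Gui]{Gui} S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque \textbf{440} (2023).

\bibitem[GKS]{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. \textbf{161} (2012).

\bibitem[GS]{GS} S.~Guillermou and P.~Schapira, \emph{Microlocal theory of sheaves and Tamarkin's non displaceability theorem}, Homological mirror symmetry and tropical geometry, Springer, 2014.

\bibitem[GZ]{GZ} K.~Guo and Z.~Zhou, \emph{The Arnol'd chord conjecture for $ST^*T^3$}, preprint, 2026.

\bibitem[HT]{HT} M.~Hutchings and C.~H.~Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions I, II}, Math. Res. Lett. \textbf{18} (2011) and Geom. Topol. \textbf{17} (2013).

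\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Kuo]{Kuo} C.~Kuo, \emph{Wrapped sheaves}, Adv. Math. \textbf{415} (2023).

\bibitem[KL]{KL} C.~Kuo and W.~Li, \emph{Spherical adjunction and Serre functor from microlocalization}, arXiv:2210.06643.

\bibitem[Moh]{Moh} K.~Mohnke, \emph{Holomorphic disks and the chord conjecture}, Ann. of Math. \textbf{154} (2001).

\bibitem[NS]{NS} D.~Nadler and V.~Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

\bibitem[RS]{RS} M.~Robalo and P.~Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. \textbf{54} (2018).

\bibitem[Tuk]{Tuk} P.~Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. \textbf{23} (1994).

\bibitem[Zho]{Zho} Z.~Zhou, \emph{On the minimal symplectic area of Lagrangians}, J. Symplectic Geom. \textbf{20} (2022).

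\end{thebibliography}

\end{document}
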